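\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{openproblem}[lemma]{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\setlist{topsep=2pt,itemsep=0pt}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sng}{\operatorname{sing}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
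\newcommand{\bas}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\LARGE Genera and singularities of coupler curves\\ of moving graphs
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Grasegger, El Hilany and Lubbes attach to a calligraph, a planar linkage with one degree of freedom and a tracing vertex, a class of three integers that bounds the invariants of its coupler curve. We express this class as a weighted sum over edge colorings and extend it by a fourth integer. For every calligraph we obtain the exact number, degree and geometric genus of the components of the coupler curve, which solves their open problem. We then show that the singular points traced by a thin calligraph are ordinary double or ordinary quadruple points, and we count the latter combinatorially. Their conjectured genus formula turns out to be false. The smallest counterexample has six vertices, and the error can be exponentially large.

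\textbf{MSC Class:} 52C25, 70B15, 14H50
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

We study the curves drawn by the vertices of a graph that moves in the plane. The starting point is the main result of \cite{GEL}, which bounds the invariants of these curves. Our aim is to replace the bounds by exact values. We first look at an example; the notions in quotation marks are defined in \S\ref{sec:main}.

\textbf{Warm up example.}
Let $\cK$ be the complete bipartite graph with parts $\{0,1,3\}$ and $\{2,4,5\}$, minus the edge $\{0,2\}$. Choose general edge lengths and pin the vertices $1$ and $2$. The vertex $0$ then draws an irreducible ``coupler curve'' of degree $22$.

At certain moments the vertices $0$, $1$ and $3$ are collinear. We can then reflect the vertex $4$, the vertex $5$, or both, in this line. No edge length changes, and the vertices $0$, $1$ and $2$ stay in place. Hence four branches of the curve pass through one point. The genus formula conjectured in \cite{GEL} lets every singular point lower the genus by one, whereas this point lowers it by six. The formula gives at least $27$, and the true genus is $17$.

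\textbf{Main results.}
Theorem~\ref{thm:class} strengthens the main theorem of \cite{GEL} and its corollary. It gives a formula for the ``class'' of a ``calligraph'', and it determines the number of components of the coupler curve, with the class, degree and genus of each. No hypothesis on the calligraph is needed. This solves \cite[Open problem~3]{GEL}. It also reduces the study of the components to ``thin'' calligraphs.

Theorem~\ref{thm:sing} says that the example shows the only way in which a thin calligraph can trace a singularity other than a node. In particular, it never traces a cusp, a tacnode or a triple point. Corollary~\ref{cor:conj} settles \cite[Conjecture~2]{GEL}: its first half is true and its second half is false.

\textbf{State of the art: coupler curves.}
For the classical theory see \cite{Hunt}, and for classes on the sphere see \cite{GGLS}. Lubbes, Makhul, Schicho and Warren \cite{LMSW} determined the components of the configuration space of a sparse graph. For thin calligraphs they deduced the number and degree of the components of the coupler curve, and improved the bounds of \cite{GEL}. Schicho, Tewari and Warren gave a tropical algorithm for the genus of a configuration curve \cite{STW1}, and showed that this genus is odd or zero \cite{STW2}. We know of no earlier classification of the singularities traced by general linkages.

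\textbf{State of the art: equivalent realizations.}
A generic realization of a $3$-connected rigidity circuit is determined by its edge lengths \cite{BJ,Con}. For arbitrary circuits the equivalent realizations are described in \cite{JJS,JO}. For arbitrary rigid graphs they are counted in \cite{DGSTW}, which also gives a way to compute the ``coupler multiplicity''. Our count of components combines \cite{LMSW} with \cite{JO}. These results concern generic realizations, so they do not apply at the singular points of a coupler curve.

\textbf{Theoretical context.}
We compute the genus from the orders of a differential form at the points at infinity of the configuration curve. Such a point yields a NAC-coloring in the sense of \cite{GLS}, and the edge equations split there into two smaller systems, as in \cite{CGG}.

The singularities require a global rigidity theorem for realizations whose coordinates satisfy one algebraic relation. This is Proposition~\ref{prp:codim}, our main technical result. Its proof uses the inductive construction of Berg and Jord\'an \cite{BJ}, Connelly's stress argument \cite{Con}, and a lemma on the intersection of three Cayley--Menger quadrics.

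\textbf{Overview.}
The results are stated in \S\ref{sec:main} and applied to examples in \S\ref{sec:app}. We describe the points at infinity in \S\ref{sec:ends} and prove Theorem~\ref{thm:class} in \S\ref{sec:core}. Proposition~\ref{prp:codim} is proved in \S\ref{sec:codim}, and Theorem~\ref{thm:sing} and the corollaries follow in \S\ref{sec:proof}.

\section{Statements of main results and an open problem}
\label{sec:main}

\subsection{Extended classes of calligraphs}

We write $ij$ for the edge $\{i,j\}$. A graph is \emph{sparse} if each subgraph with $N'\geq2$ vertices has at most $2N'-3$ edges. It is \emph{minimally rigid} if moreover equality holds for the graph itself. A \emph{circuit} is a minimal graph that is not sparse. For a minimally rigid graph $H$, let $c(H)$ be the number of complex realizations for general edge lengths, up to direct isometries. Thus an edge has one realization and a triangle has two. The \emph{bodies} of a sparse graph $\cG$ are its maximal minimally rigid subgraphs. A body is \emph{large} if it has at least three vertices. We put
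\[
k(\cG):=\prod_{H\text{ body of }\cG}c(H).
\]

We recall the notions of \cite{GEL}. The graphs $\cL$, $\cR$ and $\cC_v$ have the edge sets $\{12,01\}$, $\{12,02\}$ and $\{12,0v,1v,2v\}$. A \emph{calligraph} is a graph $\cG=(V,E)$ with $0\in V$ and $12\in E$ such that $\cG\cup\cC_v$ is minimally rigid for $v\notin V$. It is \emph{thin} if $\cG\cup\cL\cup\cR$ is a $3$-connected circuit.

Let $\omega\colon E\to\C$ be a general edge length assignment with $\omega(12)=1$. A \emph{realization} is a map $\xi\colon V\to\C^2$ with these edge lengths such that $\xi(1)=(0,0)$ and $\xi(2)=(1,0)$. We call the points $\xi(0)$ \emph{attained}. Their Zariski closure is the \emph{coupler curve} $T\subset\C^2$, with irreducible components $T_1,\dots,T_n$. The \emph{coupler multiplicity} $m$ is the number of realizations over a general point of $T$.

By \cite[Theorem~1]{GEL} there is a unique \emph{class} $[\cG]=(a_0,a_1,a_2)\in\Z^3$ with the following properties. We have $[\cL]=(1,1,0)$, $[\cR]=(1,0,1)$ and $[\cC_v]=(2,0,0)$. If two calligraphs share exactly the vertices $0,1,2$ and the edge $12$, then their union has
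\[
[\cG]\cdot[\cG']:=2(a_0a_0'-a_1a_1'-a_2a_2')
\]
realizations. The \emph{class} of $T$, or of $T_i$, is the triple of its multiplicities at a cyclic point and at the two infinitely near points given by the lines from this point to $(0,0)$ and $(1,0)$. It is shown in \cite[\S4--\S6]{GEL} that $[\cG]$ is $m$ times the class of $T$.

For $A\subset E$ we write $u\sim_Av$ if $u$ and $v$ lie in the same component of the graph $(V,A)$. Let $\nu(A)$ be the number of these components, and let $L_A\subset\C^V$ be the space of functions that are constant on each of them. We orient the edges arbitrarily and write $h_e:=h_i-h_j$ for $h\in\C^V$ and $e=ij$.

A \emph{coloring} is a partition $\kappa=(R,B)$ of $E$ into non-empty sets of red and blue edges, with $12\in R$, such that no cycle has exactly one red or exactly one blue edge. Let $\ell(R,B)$ be the number of solutions
\[
(\zeta,W)\in(\C^V/L_R)\times(L_B/L_E)
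\quad\text{of}\quad
\zeta_eW_e=\lambda_e\quad(e\in R)
\]
for general $\lambda\in\C^R$, up to the scaling $(\zeta,W)\mapsto(\rho\zeta,W/\rho)$. We set it to zero if it is infinite. We define $\ell(B,R)$ by exchanging the colors. These are Laman numbers of bigraphs, and \cite{CGG} computes them by a combinatorial recursion. The \emph{weight} of $\kappa$ is $\wt(\kappa):=\ell(R,B)\,\ell(B,R)$. Finally, we set
\[
\epsilon(\kappa):=
\begin{cases}
(0,0,0)&\text{if }0\sim_R1,\\
(1,1,0)&\text{if }0\not\sim_R1\text{ and }0\sim_B1,\\
(1,0,1)&\text{if }0\not\sim_R1\text{ and }0\sim_B2,\\
(1,0,0)&\text{otherwise.}
\end{cases}
\]

\begin{definition}
The \emph{extended class} of a calligraph $\cG$ consists of $[\cG]$ and the integer
\[
\gamma(\cG):=\sum_{\kappa=(R,B)}\wt(\kappa)\,\bigl(|V|-\nu(R)-\nu(B)\bigr).
\]
The \emph{core} $\cG^*$ is the smallest subgraph of $\cG$ that is a calligraph (see Lemma~\ref{lem:core}).
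\end{definition}

\begin{maintheorem}
\label{thm:class}
Let $\cG$ be any calligraph. Put $k:=k(\cG^*)$, and let $r$ be the number of $2$-vertex cuts of $\cG^*\cup\cL\cup\cR$. The following hold for almost all edge length assignments.
\begin{enumerate}
\item $[\cG]=\sum_\kappa\wt(\kappa)\,\epsilon(\kappa)$, where $\kappa$ runs over the colorings of $\cG$.
\item The coupler curve has exactly $n=k/2^r$ irreducible components.
\item Each component has class $\alpha=(\alpha_0,\alpha_1,\alpha_2):=[\cG^*]/k$, and
\[
[\cG]=m\,n\,\alpha,\qquad \deg T_i=2\alpha_0,\qquad g(T_i)=1+\gamma(\cG^*)/k.
\]
\item There is a calligraph $\cG^\circ$, which is thin or equal to $\cL$ or $\cR$, such that each $T_i$ is a component of a general coupler curve of $\cG^\circ$.
\end{enumerate}
\end{maintheorem}

Assertion (a) sharpens Property P1 of \cite{GEL} to $a_0\geq a_1+a_2$, and (c) determines $m$. We note that $T$ may consist of several concentric circles, so in their Property P3 the number $m$ should be read as $mn$.

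\subsection{Singularities of coupler curves}

By Theorem~\ref{thm:class}(d) we may restrict ourselves to thin calligraphs. A singular point is \emph{ordinary} if its branches are smooth and have distinct tangents.

\begin{definition}
A \emph{fold} of a thin calligraph $\cG$ is a set $S$ of three vertices, not contained in a body, with the following property. The graph $(\cG\cup\cL\cup\cR)-S$ has two components that contain none of $0,1,2$ and no vertex of a large body of $\cG$.
\end{definition}

For a coloring $\kappa=(R,B)$, the relations $\sim_R$ and $\sim_B$ induce two partitions of $S$. We put $\chi_S(\kappa):=-1$ if both have a single block. We put $\chi_S(\kappa):=0$ if exactly one has a single block, or if they are equal and have two blocks. Otherwise $\chi_S(\kappa):=1$.

\begin{maintheorem}
\label{thm:sing}
Let $\cG$ be a thin calligraph with general edge lengths.
\begin{enumerate}
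\item Every attained singular point of $T$, or of a component $T_i$, is an ordinary double point or an ordinary quadruple point.
\item The number of attained quadruple points of $T_i$ is
\[
q=\frac1{2k(\cG)}\sum_{S\text{ \rm fold}}\ \sum_\kappa\wt(\kappa)\,\chi_S(\kappa).
\]
Each inner sum is positive. Hence $q=0$ if and only if $\cG$ has no fold.
\end{enumerate}
\end{maintheorem}

Let $Y$ be the blowup of the projective plane at the two cyclic points and the four infinitely near points mentioned above. Let $\delta$ be the sum of the delta invariants of the strict transform of $T_i$ in $Y$ at its finitely many points that are not attained. The inequality P6 of \cite{GEL} now becomes an equality.

\begin{maincorollary}
\label{cor:genus}
If $\cG$ is thin and $T_i$ has $d$ attained double points, then
\[
g(T_i)=\tfrac12\,\alpha\cdot\bigl(\alpha-(2,1,1)\bigr)+1-d-6q-\delta.
\]
\end{maincorollary}

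\subsection{The conjecture and an open problem}

Conjecture~2 of \cite{GEL} asserts that all components have the same degree and genus, and that
\begin{equation}
\label{eqn:conj}
g(T_i)=\tfrac12\,\alpha\cdot\bigl(\alpha-(2,1,1)\bigr)+1-|\sng T_i|.
\end{equation}

\begin{maincorollary}
\label{cor:conj}
The first assertion holds for all calligraphs. Formula \eqref{eqn:conj} holds for calligraphs with at most five vertices. It fails for every thin calligraph with a fold, and in particular for the six-vertex calligraph $\cK$. For each $N\geq6$ there is a calligraph with $N+2$ vertices for which the two sides differ by at least $2^{N-5}(2^{N-5}-1)$.
\end{maincorollary}

Our results determine $q$ and $d+\delta$ combinatorially, but they do not separate $d$ from $\delta$. We show in \S\ref{sec:large} that the multiplicities at points that are not attained are unbounded, so Theorem~\ref{thm:sing}(a) cannot be extended to them.

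\begin{openproblem}
Find a combinatorial formula for $\delta$.
\end{openproblem}

\section{Applications of the main results}
\label{sec:app}

\subsection{The smallest counterexample}
\label{sec:small}

The calligraph $\cK$ is thin and has no large body, so $k=n=m=1$. Its only fold is $S=\{0,1,3\}$. In a coloring every $4$-cycle has an even number of blue edges, and the $4$-cycles generate the cycle space. So the blue edges are those that leave some non-empty set $U\subset\{0,3,4,5\}$. We list these sets up to the exchange of $4$ and $5$.
\[
\begin{array}{l|ccccc}
U&\text{copies}&\wt&\epsilon&|V|-\nu(R)-\nu(B)&\chi_S\\\hline
0&1&2&(1,0,0)&0&1\\
3&1&1&(0,0,0)&1&1\\
0,3&1&1&(1,0,1)&1&1\\
4&2&1&(0,0,0)&1&-1\\
0,4&2&1&(1,0,0)&1&0\\
3,4&2&1&(0,0,0)&2&0\\
0,3,4&2&1&(1,0,1)&2&0\\
4,5&1&2&(1,1,0)&0&0\\
0,4,5&1&0&(1,0,0)&1&0\\
3,4,5&1&1&(1,1,0)&1&1\\
0,3,4,5&1&1&(1,0,0)&1&1
\end{array}
\]
Summation gives $[\cK]=(11,3,3)$, $\gamma(\cK)=16$ and $q=2$. As a check, $[\cK]\cdot[\cR]=16$ is the known number of realizations of $K_{3,3}$. The coupler curve has degree $22$ and genus $17$. Corollary~\ref{cor:genus} reads $17=88-d-12-\delta$. Hence $|\sng T|\leq d+2+\delta=61$, and the right side of \eqref{eqn:conj} is at least $27$.

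The $3$-connected circuits with at most five vertices are $K_4$ and the wheel with four spokes. If the vertex $0$ has degree three in such a circuit, then it draws circles, which satisfy \eqref{eqn:conj}. The only other case is the four-bar calligraph $\cH$ with edges $12,13,24,34,03,04$. It has no fold. Its three colorings have weight $2$, and $\epsilon$ takes the values $(1,1,0)$, $(1,0,1)$ and $(1,0,0)$. By Lemma~\ref{lem:ends} below, all affine points of $T_i$ are attained, and $T_i$ has three smooth branches with distinct tangents at each cyclic point. So $q=\delta=0$, and \eqref{eqn:conj} holds with the classical values $g(T_i)=1$ and $d=3$.

\subsection{Counterexamples with exponential error}
\label{sec:large}

For $N\geq6$ let $\cK_N$ have the vertices $x_1,\dots,x_N$ and the edges $x_ix_{i+1}$ and $x_ix_{i+3}$. We label $x_1,x_2,x_N$ by $2,1,0$, so that $\cK_6=\cK$. This graph has no triangle, and each vertex has at most two earlier neighbors. It follows that there is no large body. In a subcalligraph, the edge count forces each vertex after the first three to keep both earlier neighbors. Descending from $x_N$, we find that $\cK_N$ is its own core.

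Color the two edges at $x_1$ red and all others blue. The red system has one solution. The blue system has one solution on the cycle $x_2x_3x_4x_5$, and each further vertex doubles the count. This coloring therefore has weight $2^{N-5}$, and Theorem~\ref{thm:class} gives $\alpha_1\geq2^{N-5}$.

Now remove the edge $x_1x_2$ and the labels $1$ and $2$. Add a new edge $12$, and join both of its vertices to $x_1$ and $x_2$. Each component of the new coupler curve is similar to a general coupler curve of $\cK_N$, so it has the same genus and the same number of singular points. Its class is $(\alpha_0,0,0)$, because all edges at $1$ and $2$ are red in every coloring. The right side of \eqref{eqn:conj} has thus grown by $\alpha_1(\alpha_1-1)+\alpha_2(\alpha_2-1)$. It was at least the genus before, by \cite[Property P6]{GEL}. So the error is at least $2^{N-5}(2^{N-5}-1)$. Moreover, the strict transform in $Y$ has a point of multiplicity $\alpha_1$.

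\section{Ends and colorings of calligraphs}
\label{sec:ends}

From now on we use the coordinates $z=x+\mathfrak{i}y$ and $w=x-\mathfrak{i}y$. The squared length of $(z,w)$ is $\|(z,w)\|:=zw$, and $\bas{\cdot,\cdot}$ is the associated bilinear form. Thus $\xi(1)=(0,0)$ and $\xi(2)=(1,1)$. The reflection in the \emph{axis} through these two points exchanges $z$ and $w$.

We put $N:=|V|$ and $\lambda_e:=\omega(e)^2$. Our assertions are constructible conditions on $\lambda$ that are defined over $\Q$. We may therefore assume that the $\lambda_e$ with $e\neq12$ are algebraically independent.

The set $X$ of realizations is the fiber over $\lambda$ of the dominant map $\C^{2N-4}\to\C^{2N-5}$ with coordinates $z_ew_e$. It is a smooth curve that is irreducible over $\Q(\lambda)$, so its complex components are conjugate. Let $\pi\colon X\to T$ send $\xi$ to $\xi(0)$. An \emph{end} is a point of the smooth completion of $X$ that does not lie in $X$.

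Fix a coloring $\kappa=(R,B)$ and a blue edge $f$. Choose representatives of the red components that include $1$, and representatives of the blue components that include $1$ and $2$. We substitute
\begin{equation}
\label{eqn:chart}
z=\zeta+Z/t,\qquad w=W+t\eta .
\end{equation}
Here $Z\in L_R$ and $W\in L_B$. The functions $\zeta,\eta\in\C^V$ vanish at the red and the blue representatives, respectively. We require $Z_1=W_1=0$ and $\zeta_2=W_2=Z_f=1$. The tuples $(t,\zeta,Z,W,\eta)$ form an affine space of dimension $2N-4$, and \eqref{eqn:chart} is an open embedding where $t\neq0$. The equations of $X$ become
\begin{equation}
\label{eqn:split}
\zeta_e(W_e+t\eta_e)=\lambda_e\quad(e\in R\setminus\{12\}),
\qquad
(Z_e+t\zeta_e)\,\eta_e=\lambda_e\quad(e\in B).
\end{equation}

\begin{lemma}
\label{lem:ends}
The system \eqref{eqn:split} has exactly $\wt(\kappa)$ solutions with $t=0$. Each of them is a generic point of the hyperplane $t=0$ and is an end with local parameter $t$. At such an end, $\zeta$ and $W$ are algebraic over $\Q(\lambda_e:e\in R)$. As $\kappa$ varies, these ends and their mirror images list every end exactly once.
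\end{lemma}

\begin{proof}
For $t=0$ we have $2N-5$ equations in $2N-5$ unknowns with algebraically independent right sides. So the solutions are finite in number, non-degenerate and generic. The system splits into the two systems that define $\ell(R,B)$ and $\ell(B,R)$. This proves all assertions but the last. At the resulting ends $\ord z_e$ is $0$ on $R$ and $-1$ on $B$, so no end is listed twice.

Now take any end. We have $\ord w_e=-\ord z_e$ and $\ord z_{12}=0$. Not all these orders vanish, since otherwise all coordinates would be regular. For each value $j$ that occurs, put $E_j:=\{e:\ord z_e=j\}$. The leading coefficients of the $z_e$ with $e\in E_j$ satisfy the cycle relations of the graph $E_{\geq j}$ with $E_{>j}$ contracted. They therefore lie in a rational linear space of dimension $r_j:=\rk E_{\geq j}-\rk E_{>j}$, where $\rk$ is the graphic rank. We have $\sum r_j=N-1$. In the same way we obtain spaces of dimension $r_j'$ for $w$.

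The coordinatewise products of vectors from these two spaces lie in a cone of dimension at most $r_j+r_j'-1$ that is defined over $\Q$. This cone contains $(\lambda_e)_{e\in E_j}$, so $|E_j|\leq r_j+r_j'-1$. Since $|E|=2N-4$, summation shows that exactly two values occur. After a reflection they are $0$ and $-j$ with $j>0$. On a cycle, the minimal order of the $z_e$ occurs at least twice, and so does that of the $w_e$. Hence $(E_0,E_{-j})$ is a coloring.

In the coordinates \eqref{eqn:chart} for this coloring, the values of $\zeta$ are sums of red differences $\pm z_e$, and those of $t\eta$ are sums of blue differences $\pm w_e$. It follows that $t=(z_f-\zeta_f)^{-1}$ has order $j$ and that $\zeta,Z,W,\eta$ are regular. So the end is one of the solutions with $t=0$.
\end{proof}

\begin{proposition}
\label{prp:sum}
Theorem~\ref{thm:class}(a) holds, and each $T_i$ has class $[\cG]/(mn)$. If $X$ has $k'$ components, then each of them has genus $1+\gamma(\cG)/k'$.
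\end{proposition}

\begin{proof}
Consider an end in the chart \eqref{eqn:chart}. If $0\sim_R1$, then $\pi$ sends it to the affine point $(\zeta_0,W_0)$. Otherwise $Z_0\neq0$ by genericity, so $z_0$ has a simple pole. Then $\pi$ is unramified at the end. Its image is a smooth branch through the cyclic point of the lines $w=\text{const}$, with tangent $w=W_0$. By genericity, $W_0=0$ if and only if $0\sim_B1$, and $W_0=1$ if and only if $0\sim_B2$. Each branch of $T$ at this cyclic point comes from $m$ ends, which gives the formula for $[\cG]$. The mirror ends give the same multiplicities at the other cyclic point. The $T_i$ are conjugate over $\Q(\lambda)$, so they contribute equally.

The form
\[
\vartheta:=\bigwedge_{i\neq1,2}(dz_i\wedge dw_i)\Big/\bigwedge_{e\neq12}d(z_ew_e)
\]
has no zeros or poles on $X$. The substitution for $z$ in \eqref{eqn:chart} contributes the factor $t^{-\nu(R)}$ to the Jacobian determinant, and the substitution for $w$ contributes $t^{N-\nu(B)}$. The system \eqref{eqn:split} has full rank at the end, so $\vartheta$ has order $N-\nu(R)-\nu(B)$ there. The same holds at the mirror end. The degree of $\vartheta$ is therefore $k'(2g-2)=2\gamma(\cG)$.
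\end{proof}

\section{Cores and components of coupler curves}
\label{sec:core}

A \emph{placement} of a graph is a map $p$ from its vertices to $\C^2$, and we put $d_{uv}(p):=\|p_u-p_v\|$. We refer to these squared distances simply as distances. A placement is \emph{generic} if its coordinates are algebraically independent. Two placements are \emph{equivalent} if their distances agree on all edges. They are \emph{congruent} if they differ by an isometry, which may be a reflection. For edge weights $s$ we put $(\Delta_sh)_u:=\sum_vs_{uv}(h_u-h_v)$. We call $s$ a \emph{stress} of $p$ if $\Delta_sp=0$.

We use the following known results.
\begin{enumerate}[label=K\arabic*.,ref=K\arabic*]
\item\label{K1} \cite{LMSW} The curve $X$ has $k(\cG)$ components. Two realizations lie on the same component if and only if their restrictions to each body differ by a direct isometry.
\item\label{K2} \cite{BJ} If $\{u,v\}$ is a $2$-vertex cut of a circuit, then $uv$ is not an edge and the cut leaves two components. Each of them spans, together with $u$, $v$ and a new edge $uv$, a circuit. A $3$-connected circuit $C\neq K_4$ has a vertex $v$ with exactly three neighbors $a,b,c$ such that $C-v+ab$ is a $3$-connected circuit.
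\item\label{K3} \cite{JJS,JO} A generic placement of a circuit with $r$ two-vertex cuts has $2^r$ equivalent complex placements up to congruence. They arise by successively reflecting components of such cuts. If $r=0$ and $s$ is a non-zero stress, then $\ker\Delta_s$ is spanned by $1$ and the two coordinate functions \cite{BJ,Con}.
\item\label{K4} \cite{JJ} A minimally rigid graph has an infinitesimally rigid placement in which three given vertices $a,b,c$ are collinear, unless it has an \emph{obstacle}. This is a triple of minimally rigid subgraphs whose pairwise intersections are $\{a\}$, $\{b\}$ and $\{c\}$.
\end{enumerate}

\begin{lemma}
\label{lem:core}
The core exists. Up to the exchange of $1$ and $2$, one of the following holds.
\begin{enumerate}
\item $\cG^*=H+12$, where $H$ contains $0$ and $1$ but not $2$, and either $H$ is the edge $01$ or $H+01$ is a circuit.
\item $\cG^*\cup\cL\cup\cR$ is a circuit.
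\end{enumerate}
\end{lemma}

\begin{proof}
Subcalligraphs correspond to the minimally rigid subgraphs of $\cG\cup\cC_v$ that contain $\cC_v$. These are closed under intersection, so there is a smallest one. Note also that no minimally rigid subgraph of $\cG$ contains all of $0,1,2$.

If $0$ and $1$ lie in a common body, then (a) holds, where $H$ is the smallest minimally rigid subgraph that contains both. The case of $0$ and $2$ is symmetric. Otherwise $\cG+01$ and $\cG+02$ are minimally rigid, so $\cG+01+02$ contains a unique circuit $C$, and $C$ contains $01$ and $02$. It also contains $12$, since otherwise $C-01+12$ would violate the sparsity of $\cG+02$. Thus $C-01-02$ is a calligraph. Every subcalligraph ceases to be sparse when $01$ and $02$ are added, and hence contains $C-01-02$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Assertion (a) is part of Proposition~\ref{prp:sum}. The curve $T$ is contained in the coupler curve of $\cG^*$. The latter is irreducible over the field generated by the $\lambda_e$ of $\cG^*$, and hence also over its purely transcendental extension $\Q(\lambda)$. So the two curves are equal.

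Put $C^*:=\cG^*\cup\cL\cup\cR$. By Lemma~\ref{lem:core} and \ref{K2}, a $2$-vertex cut $\{u,v\}$ of $C^*$ has exactly one component that avoids $0,1,2$. We call it the \emph{far side}. Together with $u$ and $v$ it spans a minimally rigid subgraph of $\cG^*$. Replace this subgraph by the edge $uv$, and repeat until no cut is left. The result $\cG^\circ$ is thin, or it is $\cL$ or $\cR$. We recover $\cG^*$ from it by substituting minimally rigid graphs for some edges. Every far side avoids the vertices of $\cG^\circ$. In the thin case this is because $C^*$ contains a subdivision of the $3$-connected graph $\cG^\circ\cup\cL\cup\cR$.

Let $X^*$ be the curve of realizations of $\cG^*$, and let $\xi$ be a generic point of one of its components. Up to a similarity, $\xi$ is a generic placement. The lengths it induces on the edges of $\cG^\circ$ are therefore generic, and they are constant on the component. This proves (d).

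The points of $X^*$ over $\xi(0)$ correspond to the congruence classes of placements of $C^*$ that are equivalent to $\xi$. By \ref{K3} there are $2^r$ of them, and they arise by reflecting far sides. (In case (a) of Lemma~\ref{lem:core}, if $H$ is not an edge, we apply \ref{K3} to $H+01$ and add the reflection at the cut $\{0,1\}$.) Any two of them agree on $\cG^\circ$ and differ on one of the substituted graphs. By \ref{K1} they lie on different components of $X^*$.

Hence each of the $k$ components of $X^*$ maps birationally onto some $T_i$, and exactly $2^r$ components map onto the same $T_i$. This proves (b). Now (c) follows from Proposition~\ref{prp:sum}, applied to $\cG^*$ and to $\cG$.
\end{proof}

\section{Almost generic placements of circuits}
\label{sec:codim}

We write $\td$ for the transcendence degree, over $\Q$ unless another field is named. A placement $p$ of $N$ vertices is \emph{almost generic} if $\td(p)\geq2N-1$. Its coordinates then satisfy at most one irreducible relation. In particular its points are distinct. At most one triple is collinear, and if there is such a triple, then no distance vanishes. We call an edge or a line \emph{isotropic} if its direction has length zero.

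For a vertex $v$, let $F$ be the algebraic closure of the field generated by the coordinates of the other vertices. Either $p_v$ is generic over $F$, or the other vertices are placed generically and $p_v$ is a generic point of a curve defined over $F$.

We use Connelly's argument \cite{Con} in the following form. Let $s$ be a stress of $p$, let $p'$ be equivalent to $p$, and let $\partial$ be a derivation of $\C$. Then
\begin{equation}
\label{eqn:der}
0=2\bas{\Delta_sp,\partial p}=\sum_es_e\,\partial d_e(p)=2\bas{\Delta_sp',\partial p'}.
\end{equation}
A derivation can take arbitrary values on algebraically independent numbers. So if $p'$ is congruent to a generic placement, then $s$ is a stress of $p'$.

For a triple of points $\Theta=(a,b,c)$ we put $\mu_\Theta(y):=(\|y-a\|,\|y-b\|,\|y-c\|)$. Let $Q_\Theta\subset\C^3$ be the closure of the image of $\mu_\Theta$.

\begin{lemma}
\label{lem:tri}
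~
\begin{enumerate}
\item If $\Theta$ is almost generic, then $Q_\Theta$ is an irreducible surface, and it determines $\Theta$ up to congruence among almost generic triples.
\item Let $\Theta$ and $\Theta'$ be generic triples with $\|a-b\|\neq\|a'-b'\|$. Let $\Gamma\subset Q_\Theta\cap Q_{\Theta'}$ be an irreducible curve that lies in no coordinate plane. Then the two surfaces are not tangent along $\Gamma$. Moreover, if $\Gamma\subset Q_{\Theta''}$ for a generic triple $\Theta''$, then $\|a''-b''\|$ equals $\|a-b\|$ or $\|a'-b'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Theta$ is not collinear. The differences of the coordinates of $\mu_\Theta(y)$ are affine coordinates for $y$. Hence $Q_\Theta$ is a paraboloid, and $(y,h)\mapsto\mu_\Theta(y)+h\,(1,1,1)$ is an automorphism of $\C^3$. In these coordinates $Q_\Theta$ is given by $h=0$. For a second non-collinear triple, $Q_{\Theta'}$ is given by $h=f(y)$, where
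\begin{equation}
\label{eqn:f}
f(y)=\|Ay-x'\|-\|y-x\|\qquad\text{for each }x\in\{a,b,c\}
\end{equation}
and $A$ is an invertible affine map. If $f=0$, then $A$ is an isometry that sends $\Theta$ to $\Theta'$.

If $\Theta$ is collinear, let $\beta_a,\beta_b,\beta_c$ be the signed lengths of its sides, so that their sum is zero. By Stewart's theorem $Q_\Theta$ is the plane $\sum\beta_x\lambda_x+\beta_a\beta_b\beta_c=0$. This plane determines $\beta$ up to sign. We have proved (a).

For (b) we regard $\Gamma$ as a component of the curve $f=0$ in the $y$-plane. It is a line or an irreducible conic.

\emph{Suppose that $\Gamma$ is a line.} We parametrize it linearly and compare leading terms in \eqref{eqn:f}. This shows that we can move $\Theta'$ by an isometry so that $A$ fixes $\Gamma$ pointwise. If $\Gamma$ is isotropic, say $\Gamma=\{(0,\theta)\}$, then the non-zero function $\|(0,\theta)-x\|=z_x(w_x-\theta)$ determines $x$. Then $\Theta'=\Theta$, which is excluded. So $\Gamma$ is not isotropic, and $x'\in\{x,\tau x\}$ for the reflection $\tau$ in $\Gamma$. The same applies to $\Theta''$, which leaves only the two values $\|a-b\|$ and $\|a-\tau b\|$.

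We may assume that $a'=a$ and $b'=\tau b$. Neither point lies on $\Gamma$. Let $u$ be a normal vector of $\Gamma$ and let $A_0$ be the linear part of $A$. Tangency would give $\bas{A_0u,y-x'}=\bas{u,y-x}$ for all $y\in\Gamma$. For $x=a$ this means $A_0u=u$, and for $x=b$ it means $A_0u=-u$. So the surfaces are not tangent.

\emph{Suppose that $\Gamma$ is an irreducible conic.} Then $df\neq0$ on $\Gamma$, so there is no tangency. In Cartesian coordinates write $f=\bas{y,My}+2\bas{u,y}+f(0)$ with $M$ symmetric. Let $D\neq0$ be the determinant of the $3\times3$ matrix of $f$.

Assume that $\Theta''$ gives a third value. By (a), its function \eqref{eqn:f} is $\theta_0f$ with $\theta_0\neq0,1$. For $x\in\{a,b,c\}$ and $\theta\in\{0,1,\theta_0\}$, the conic $\|y-x\|+\theta f(y)$ is then singular and has a non-degenerate quadratic part. By translating $x$ to the origin we compute its determinant as
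\begin{equation}
\label{eqn:det}
\theta\,\bigl(f(x)+\theta\varphi(x)+\theta^2D\bigr),
\end{equation}
where
\[
\varphi(y):=f(y)\operatorname{tr}M-\|My+u\|=\det M\cdot\|y\|+2\bas{\operatorname{adj}(M)u,y}+\text{const}.
\]
The roots and the leading coefficient of \eqref{eqn:det} do not depend on $x$. So $f$ and $\varphi$ are both constant on $\{a,b,c\}$.

If $\det M=0$, then $\operatorname{adj}(M)u\neq0$ because $D\neq0$. So $\Theta$ is collinear, which is false. If $M=\rho I$ with $\rho\neq0$, then the quadratic part vanishes for $\theta=-1/\rho$. This value would be a fourth root of the cubic \eqref{eqn:det}. In the remaining case we translate so that $u=0$. The circumcircle of $\Theta$ is then centered at the origin, and $\Theta$ lies on a different conic $\bas{y,My}=\text{const}$. These two conics meet in at most two antipodal pairs. So $\Theta$ has a right angle, contrary to its genericity.
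\end{proof}

\begin{lemma}
\label{lem:fin}
Let $p$ be an almost generic placement of a minimally rigid graph $H$ with $N\geq3$ vertices, and let $p'$ be equivalent to $p$. Then all distances of $p'$ lie in the algebraic closure $K$ of $\Q(d_e(p):e\in H)$. Moreover, $p'$ is congruent to an almost generic placement, and to a generic one if $p$ is generic.
\end{lemma}

\begin{proof}
A placement with a non-zero distance has a congruent copy whose coordinates are algebraic over its distances. So its transcendence degree exceeds that of its distances by at most $3$, with equality after a generic isometry. It therefore suffices to prove the first assertion for $p'=p$. Indeed, then $\td K\geq\td(p)-3$, which gives the second assertion, and we can apply the first one to $p'$.

Suppose that some distance of $p$ vanishes. Then $p$ is the image of a generic placement under an invertible linear map, so it is infinitesimally rigid. For a derivation $\partial$ that vanishes on $K$, the infinitesimal motion $\partial p$ is thus trivial. Hence $\partial$ kills all distances, and they lie in $K$.

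Now assume that no distance vanishes. We use induction on $N$; the case $N=3$ is clear. By Henneberg's construction there is a vertex $v$ of degree two, or a vertex $v$ with three neighbors $a,b,c$ such that $H-v+ab$ is minimally rigid. The point $p_v$ is one of at most two intersection points of two circles around neighbors. So it suffices to treat the distances between the other vertices. By induction we are done, unless $v$ has degree three and $d_{ab}\notin K$.

In that case let $K_0$ be the algebraic closure of $\Q(d_e(p):e\in H-v)$, and let $K_1$ be that of $K_0(d_{ab})$. Put $\Theta:=(p_a,p_b,p_c)$. By induction $Q_\Theta$ is defined over $K_1$. Let $\Gamma\subset Q_\Theta$ be the locus of $\mu_\Theta(p_v)$ over $K_1$. Its dimension is at least $\td(p_v/F)\geq1$. Since $d_{ab}$ is transcendental over $K_0(\mu_\Theta(p_v))$, the locus over $K_0$ has the same dimension. So $\Gamma$ is defined over $K_0$.

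Automorphisms of $\C$ over $K_0$ now give conjugates $\Theta'$ of $\Theta$ with $\Gamma\subset Q_{\Theta'}$ and with infinitely many values of $d_{ab}$. If $\dim\Gamma=2$, this contradicts Lemma~\ref{lem:tri}(a). If $\dim\Gamma=1$, then $\Theta$ is generic, and it contradicts Lemma~\ref{lem:tri}(b).
\end{proof}

Suppose that a triple $S$ is collinear in an almost generic placement $p$ of a graph $C$, and let $\tau$ be the reflection in its line. An \emph{$S$-flip} of $p$ is obtained by applying $\tau$ to a union of components of $C-S$. No other vertex lies on the line. Hence an equivalent placement $p'$ is an $S$-flip as soon as $p'_u\in\{p_u,\tau p_u\}$ for all $u$.

\begin{proposition}
\label{prp:codim}
Let $p$ be an almost generic placement of a $3$-connected circuit $C$, and let $p'$ be equivalent to $p$.
\begin{enumerate}
\item The placement $p$ is infinitesimally rigid.
\item If $p$ and $p'$ have a common non-zero stress, then they are congruent.
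\item If a triple $S$ is collinear in $p$ and has the same distances in $p'$, then $p'$ is congruent to an $S$-flip of $p$.
\item If at least three congruence classes are equivalent to $p$, then some triple $S$ is collinear in $p$, and each of these classes contains an $S$-flip of $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that an edge $xy$ is isotropic, say $z_x=z_y$. Then $p$ is an invertible linear image of a generic placement. This gives (a), and by \ref{K3} it gives a stress $s$ such that $\ker\Delta_s$ is spanned by $1,z,w$. By Lemma~\ref{lem:fin} we may assume that $p'=(z',w')$ is almost generic with $z'_x=z'_y$. In \eqref{eqn:der} we can take $\partial z'=0$ and $\partial w'$ arbitrary, so $\Delta_sz'=0$. Since $w_x\neq w_y$, the function $z'$ is a combination of $1$ and $z$. After an isometry $z'=z$. Then $w'_e=w_e$ for all edges $e\neq xy$, so $p'$ is congruent to $p$. All assertions follow.

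We now assume that no edge is isotropic and use induction on the number of vertices. The case $C=K_4$ is clear. Otherwise choose $v,a,b,c$ as in \ref{K2}. Put $H:=C-v$, which is minimally rigid, and $C':=H+ab$. A bar denotes the restriction to $H$. Let $\Theta$ and $\Theta'$ be the positions of $(a,b,c)$ in $p$ and $p'$. By Lemma~\ref{lem:fin} the distances of $\bar p'$ lie in $F$. So $Q_{\Theta'}$ is defined over $F$, and it contains the locus $\Gamma$ of $\mu_\Theta(p_v)$ over $F$.

\medskip
\textbf{Case 1: $p_v$ is generic over $F$.}
Here $\Gamma=Q_\Theta$, so $\Theta'$ is congruent to $\Theta$ by Lemma~\ref{lem:tri}(a).

(a) If $\Theta$ is not collinear, specialize $p_v$ to a general point of the line through $p_a$ and $p_b$. This is the usual edge split of $(C',\bar p)$, which preserves infinitesimal rigidity. So (a) also holds for generic $p_v$.

Now let $\Theta$ be collinear. An obstacle for $a,b,c$ in $H$ would form, together with the edges at $v$, a graph that is not sparse, and so all of $C$. By $3$-connectivity its three parts would be edges, and $C$ would be $K_4$. Hence \ref{K4} shows that $(H,\bar p)$ is infinitesimally rigid and has no non-zero stress. This gives (a).

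(b) After an isometry, $p'$ agrees with $p$ on $a,b,c,v$. Then $\bar p'$ has coordinates in $F$. Consider the weights $s$ on $H$ for which $\Delta_s\bar p$ and $\Delta_s\bar p'$ are equal and supported on $\{a,b,c\}$. The resulting vectors $\Delta_s\bar p$ form a linear space $\Lambda$ that is defined over $F$.

For $y\in\C^2$ let $\beta(y)$ be its barycentric coordinates with respect to $\Theta$. If $\Theta$ is collinear, let $\beta(y)$ instead be a fixed affine dependence of $\Theta$. Put $\psi(y):=\bigl(\beta_x(y)(y-p_x)\bigr)_{x=a,b,c}$. A common stress of $p$ and $p'$ is a multiple of $\beta(p_v)$ on the edges at $v$.

If this multiple is zero, then we have a common non-zero stress on $C'$. Otherwise $\psi(p_v)\in\Lambda$, and by genericity $\psi(y)\in\Lambda$ for all $y$. Take $y=(p_a+p_b)/2$ if $\Theta$ is not collinear, and $y=p_c$ if it is. Then $\psi(y)$ is cancelled by a non-zero weight on the edge $ab$, so again we have a common non-zero stress on $C'$.

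By induction $\bar p'$ is congruent to $\bar p$. So $p'=p$, unless $\Theta$ is collinear and $\bar p'=\tau\bar p$. In that case all vectors in $\Lambda$ are parallel to the line of $\Theta$, and $\psi(p_v)\notin\Lambda$. The common stress is then supported on $H$, which we excluded in the proof of (a).

(c) We have $v\notin S$. By induction we may assume that $\bar p'$ is an $S$-flip of $\bar p$. If $S=\{a,b,c\}$, then $p'_v\in\{p_v,\tau p_v\}$. Otherwise $\Theta$ is not collinear. As $\Theta'$ is congruent to $\Theta$, it equals $\Theta$ or $\tau\Theta$, and again $p'_v\in\{p_v,\tau p_v\}$.

(d) If $\Theta$ is collinear, we apply (c) with $S=\{a,b,c\}$. Otherwise the restriction to $H$ is injective on congruence classes. By induction there is a collinear triple $S$ whose distances are the same in all $\bar p'$, and we again apply (c).

\medskip
\textbf{Case 2: $p_v$ is not generic over $F$.}
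Here $\bar p$ is generic, and $\Gamma$ is a curve that lies in no coordinate plane. By Lemma~\ref{lem:fin}, $\bar p'$ is congruent to a generic placement. Assertion (a) holds because $(H,\bar p)$ is infinitesimally rigid and $\Theta$ is not collinear.

By \ref{K3} for $C'$, the value $d_{ab}(p')$ determines $\bar p'$, and hence $p'$, up to congruence. By Lemma~\ref{lem:tri}(b) at most two values occur, so (d) is vacuous.

A common non-zero stress cannot vanish on all edges at $v$, since $(H,\bar p)$ has no non-zero stress. Its values on these edges form a common normal vector of $Q_\Theta$ and $Q_{\Theta'}$ at a generic point of $\Gamma$. So (b) follows from Lemma~\ref{lem:tri}(b).

It remains to prove (c). We have $S=\{v,x,y\}$, and $p_v$ is a generic point of the line through $p_x$ and $p_y$. Move $p'$ so that it agrees with $p$ on $S$. Then $\bar p'$ has coordinates in $F$. For $u\in\{a,b,c\}$, the points $p_u$ and $p'_u$ are thus equally distant from every point of the line, so $p'_u\in\{p_u,\tau p_u\}$. If $d_{ab}(p')=d_{ab}(p)$, then $p'$ is congruent to $p$. Otherwise the vertices $x,y,a,b$ are distinct.

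Let $s$ be a non-zero stress of $(C',\bar p)$. Let $s^0$ be the stress of the complete graph on $x,y,a,b$ with $s^0_{ab}=s_{ab}$. The stress $s-s^0$ is supported on pairs that have the same distance in $\bar p$ and $\bar p'$. By \eqref{eqn:der} it is a stress of $\bar p'$.

Write $p=(h,l)$ and $p'=(h',l')$ in Cartesian coordinates in which the line is $l=0$. The function $h-h'$ vanishes at $x,y,a,b$, so on $H$ we have
\[
\Delta_s(h-h')=\Delta_{s-s^0}(h-h')=0 .
\]
By \ref{K3}, $h-h'$ is an affine function of $\bar p$. It vanishes at three non-collinear points, so $h'=h$. Therefore $l'_e=\pm l_e$ on every edge of $C$.

The values $l_u$ with $u\notin S$ are linearly independent over $\Q$. Any two edges at such a vertex $u$ lie on a common cycle. We sum the differences of $l'$ along this cycle and consider the coefficient of $l_u$. This shows that the two edges carry the same sign. So the sign is constant on the edges that meet a given component of $C-S$. Since $l=l'=0$ on $S$, the placement $p'$ is an $S$-flip.
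\end{proof}

\section{All attained singularities are ordinary}
\label{sec:proof}

In this section $\cG$ is thin and $C:=\cG\cup\cL\cup\cR$. By Theorem~\ref{thm:class} we have $m=1$, so $\pi\colon X\to T$ is birational. If we apply a generic similarity to \emph{any} $\xi\in X$, then the $2N-4$ distances on $E$ become algebraically independent, and we obtain an almost generic placement. Hence Proposition~\ref{prp:codim} applies to every $\xi\in X$. For the same reason, no three vertices of a body are collinear in $\xi$. By \eqref{eqn:der}, the graph $\cG$ has no non-zero stress at $\xi$.

For a triple $S$, let $D_S$ be the determinant whose vanishing says that $S$ is collinear.

\begin{lemma}
\label{lem:aux}
~
\begin{enumerate}
\item No end is mapped to an attained point.
\item The zeros of $D_S$ on $X$ are simple.
\item The graph $C-\{0,1,2\}$ is connected. If a triple $S$ lies in no body, then $C-S$ has at most three components.
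\item If $S$ lies in no body, then $D_S$ has a zero on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that an end with coloring $(R,B)$ is mapped to $\xi(0)$ for some $\xi\in X$. By Lemma~\ref{lem:ends}, the point $\xi(0)$ is algebraic over $\Q(\lambda_e:e\in R)$. Take $f\in B$, and apply Lemma~\ref{lem:fin} to $C-f$ and a generic similar copy of $\xi$. It shows that $\lambda_f$ is algebraic over the other $\lambda_e$, which is false.

(b) A zero $\xi$ has $\td(\xi)\geq2N-5$, so it is a generic point of the reduced hypersurface $D_S=0$. The edge map restricts to a dominant, generically finite map on this hypersurface, and this restriction is \'etale at $\xi$. So $X$ meets the hypersurface transversally.

(c) For a component $K$ of $C-S$, let $e(K)$ be the number of edges that meet $K$, minus $2|K|$. Since $C-K$ is sparse, we have $e(K)\geq1$. The sum of all $e(K)$ and the number of edges inside $S$ is $4$. This gives the first assertion and the upper bound four. If there are four components, then three of them avoid the triangle $0,1,2$. Together with $S$ they span a minimally rigid subgraph of $\cG$.

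(d) Join a new vertex $x$ to the three vertices of $S$. The resulting graph $\cG^+$ is minimally rigid. The union of an obstacle for $S$ would be a minimally rigid, hence induced, subgraph that contains $S$. It would have to contain $x$ and its three edges. Then one part of the obstacle would contain all of $S$, which is impossible. By \ref{K4}, a general placement of $\cG^+$ with $S$ collinear has no non-zero stress.

This property is projectively invariant, also for vertices at infinity \cite{WW}. Apply a projective transformation that keeps the vertices of $\cG$ finite and sends $x$ to infinity in the direction perpendicular to the line of $S$. The gradient of $D_S$ consists of three vectors in this direction. A linear relation between the differentials of $D_S$ and the $d_e$ with $e\in E$ would thus be a stress of $\cG^+$. So these differentials are independent, and the hypersurface $D_S=0$ dominates the space of edge lengths.
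\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Let $P$ be an attained point. By Lemma~\ref{lem:aux}(a), the branches of $T$ at $P$ correspond to the points $\xi\in\pi^{-1}(P)$. Let $u\neq0$ be a tangent vector of $X$ at $\xi$. If $u_0=0$, then $u$ is a non-trivial infinitesimal motion of $C$, contrary to Proposition~\ref{prp:codim}(a). So all branches are smooth.

Suppose that $P$ lies on the axis. By Proposition~\ref{prp:codim}(c) and Lemma~\ref{lem:aux}(c), the fiber consists of $\xi$ and its mirror image. By Lemma~\ref{lem:aux}(b), the vector $u_0$ is not parallel to the axis. It is not perpendicular to it either, since then $u$ would again be an infinitesimal motion of $C$. So $P$ is an ordinary double point of $T$.

Now suppose that $P$ is not on the axis. The fiber then corresponds bijectively to the congruence classes of placements of $C$ that are equivalent to $\xi$. A non-zero stress $s$ of $(C,\xi)$ has $(s_{01},s_{02})\neq(0,0)$, and
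\[
\bas{s_{01}(P-\xi(1))+s_{02}(P-\xi(2)),\,u_0}=0 .
\]
So the tangent of the branch determines $(s_{01}:s_{02})$. Suppose that a second point $\xi'$ of the fiber gives the same tangent. We can scale its stress $s'$ so that $s-s'$ is supported on $E$. Apply the same generic similarity to $\xi$ and $\xi'$. Then \eqref{eqn:der} gives $\sum_{e\in E}(s_e-s'_e)\,\partial d_e=0$ for all derivations $\partial$. Hence $s=s'$, contrary to Proposition~\ref{prp:codim}(b). So the tangents are distinct.

Suppose that there are more than two branches. By Proposition~\ref{prp:codim}(d), they come from the $S$-flips for a collinear triple $S$. This triple lies in no body. By Lemma~\ref{lem:aux}(c), $C-S$ has exactly three components, and exactly two of them, say $K_1$ and $K_2$, avoid $0,1,2$. The fiber consists of the four realizations obtained by reflecting none, one or both of these. Thus $P$ is an ordinary quadruple point of $T$.

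We now decide by \ref{K1} which flips lie on the component of $\xi$. If no vertex of a large body is reflected, then the flip lies on this component. If some vertex of a large body is reflected, then either a distance within the body changes or the whole body is reflected. The flip then lies on another component. Hence the component of $\xi$ has $1$, $2$ or $4$ branches at $P$, and it has $4$ exactly when $S$ is a fold. This proves (a).

Conversely, if $S$ is a fold, then each zero of $D_S$ lies over a quadruple point of its component. A realization has at most one collinear triple, and the $k(\cG)$ components are conjugate. So $4k(\cG)\,q$ is the total number of zeros on $X$ of the functions $D_S$, where $S$ runs over the folds. By Lemma~\ref{lem:aux} these zeros are simple, and each fold has at least one.

We count them by the orders of $D_S$ at the ends. Regard $D_S$ as the alternating form $z\wedge w$ on the two-dimensional space of functions on $S$ modulo constants. In the chart \eqref{eqn:chart},
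\[
D_S=t^{-1}\,Z\wedge W+(Z\wedge\eta+\zeta\wedge W)+t\,\zeta\wedge\eta .
\]
The first coefficient vanishes identically if and only if $\chi_S(\kappa)\leq0$. The first two do so if and only if $\chi_S(\kappa)=-1$, and then the third does not. By Lemma~\ref{lem:ends}, $D_S$ has order $-\chi_S(\kappa)$ at each of the $2\wt(\kappa)$ ends with coloring $\kappa$. So $D_S$ has $2\sum_\kappa\wt(\kappa)\chi_S(\kappa)$ zeros on $X$, which proves (b).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:genus} and~\ref{cor:conj}]
The strict transform of $T_i$ in $Y$ has arithmetic genus
\[
(2\alpha_0-1)(\alpha_0-1)-\sum_{j=0}^2\alpha_j(\alpha_j-1)=\tfrac12\,\alpha\cdot\bigl(\alpha-(2,1,1)\bigr)+1 .
\]
Ordinary double and quadruple points have delta invariants $1$ and $6$. So Corollary~\ref{cor:genus} follows from Theorem~\ref{thm:sing}. Since $|\sng T_i|\leq d+q+\delta$, the right side of \eqref{eqn:conj} exceeds the genus by at least $5q$. Hence \eqref{eqn:conj} fails whenever there is a fold. The other assertions of Corollary~\ref{cor:conj} follow from Theorem~\ref{thm:class}(c) and (d), together with \S\ref{sec:small} and \S\ref{sec:large}.
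\end{proof}

\end{document}
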